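\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{An optimal Feynman--Kac formula for covariant Schr\"odinger operators on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
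\maketitle

\begin{abstract}
We prove that the Feynman--Kac formula on a Hermitian vector bundle over a weighted graph holds as soon as its path integral converges absolutely at one vertex and one positive time. The graph may be locally infinite and the operator may be unbounded from below. We also characterize the potentials for which the absolute path integral is bounded on $\ell^2$, and derive criteria that go beyond comparison with scalar operators.
\end{abstract}

\section{Introduction}

Path integrals are by now a standard tool for Schr\"odinger operators on infinite weighted graphs. In the scalar magnetic case, G\"uneysu, Keller and Schmidt \cite[Theorem 4.1]{GKS} proved a Feynman--Kac--It\^o formula whenever the corresponding \emph{nonmagnetic} form is semibounded on finitely supported functions. G\"uneysu, Milatovic and Truc \cite{GMT} passed to covariant operators, formally given by
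\begin{equation}\label{formal}
\widetilde Hf(x)=\frac1{m(x)}\sum_y b(x,y)\big(f(x)-\Phi_{y,x}f(y)\big)+V(x)f(x)
\end{equation}
on the sections of a Hermitian vector bundle of finite rank. Their main theorem is the formula
\begin{equation}\label{FK0}
\e^{-tH}f(x)=\E^x\big[Z_tf(\X_t)\big],
\end{equation}
where $Z_t$ is a path ordered exponential times an inverse parallel transport. They assume that $V=V^+-V^-$ with $V^\pm\ge0$, and that the scalar function $|V^-|$ is form bounded with bound $<1$ relative to the scalar Laplacian. On the operator side, Schmidt \cite{Sch} later constructed self-adjoint realizations of \eqref{formal} on general graphs whenever $V$ has a scalar minorant with a semibounded form.

These results control the vector-valued problem by a semibounded scalar one. Such a comparison ignores cancellations between noncommuting values of $V$, and it excludes operators that are unbounded from below. \emph{Our main result, Theorem \ref{main}, removes the comparison: it suffices that $\E^o[1_{\{\X_t=o\}}|Z_t|]<\infty$ for one vertex $o$ and one $t>0$.} Then \eqref{formal} has a canonical self-adjoint restriction $H$, and \eqref{FK0} holds whenever both of its sides are defined. The hypothesis is necessary. For irreducible data it already follows if the right-hand side of \eqref{FK0} exists for a single nonzero section (Theorem \ref{nec}). In Theorem \ref{bdd} we determine when the absolute path integral is a bounded operator on $\ell^2$: this happens if and only if the bundle carries a Lyapunov norm, in general a non-Hermitian one. In rank one, this last class is exactly the class of \cite{GKS}.

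As applications, we treat matrix potentials in divergence form, Gaussian random potentials on arbitrary graphs, and potentials that fall off like $-r\log r$ in an intrinsic metric, with a sharp constant. We also show that one cannot simply replace the scalar form bound in \cite{GMT} by the covariant one.

Let us indicate what we owe to earlier work. Feynman--Kac formulae for unbounded semigroups on $\R^d$ are due to Simon \cite{Si} and to Broderix, Leschke and M\"uller \cite{BLM}. There the potential obeys a growth condition and the operator is given beforehand by essential self-adjointness. Our description of $\Dom(\e^{-tH})$ is modelled on \cite{BLM}. For the scalar Cauchy problem on $\mathbb Z^d$, finiteness of the path integral and the scale $r\log r$ already appear in \cite{GM}. Recovering a generator from a local symmetric semigroup is an idea of Fr\"ohlich \cite{Fr} and of Klein and Landau \cite{KL}, and we use exhaustions as in \cite{GKS,GMT}. Lyapunov norms combine the supersolutions of Agmon--Allegretto--Piepenbrink theory (see \cite{KPP}) with Protasov's invariant norms for matrix products \cite{Pr}.

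The specific difficulty on bundles is that $|Z_t|$ is only submultiplicative along paths. We overcome it by a reverse inequality, Lemma \ref{basic} (iii), which comes from reflecting paths and costs only a factor equal to the rank. A different reverse inequality for matrix products is proved in \cite{Mo}.

Section \ref{results} contains the setting, the main results and their applications. Theorem \ref{main} is proved in Section \ref{proof1}, and Theorems \ref{nec} and \ref{bdd} in Section \ref{proof2}. Two auxiliary inequalities are placed in an appendix.

\section{Main results}\label{results}

\subsection{Setting}

Let $X$ be a countable set with at least two elements, and let $m:X\to(0,\infty)$. Let $b:X\times X\to[0,\infty)$ be symmetric, with $b(x,x)=0$ and
\[
\deg(x):=\frac1{m(x)}\sum_yb(x,y)<\infty .
\]
We write $x\sim y$ if $b(x,y)>0$, and assume that the resulting graph is connected. We fix a vertex $o$.

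Let $F=\bigsqcup_xF_x$ be a Hermitian vector bundle of rank $\nu\in\N$, that is, a family of $\nu$-dimensional complex Hilbert spaces. Let $\Phi$ be a unitary connection, that is, a family of unitary maps $\Phi_{x,y}:F_x\to F_y$, $x\sim y$, with $\Phi_{y,x}=\Phi_{x,y}^{-1}$. Let $V$ be an \emph{arbitrary} potential, that is, a family of self-adjoint maps $V(x):F_x\to F_x$. We set
\[
w(x):=\min\operatorname{spec}V(x),\qquad D(x):=\deg(x)+V(x).
\]
Fibre norms and operator norms are denoted by $|\cdot|$, and the Hilbert--Schmidt norm by $|\cdot|_2$. We write $\Gamma_c$ for the finitely supported sections and $\HH$ for the Hilbert space of sections with $\|f\|^2:=\sum_x|f(x)|^2m(x)<\infty$. Its scalar analogue is $\ell^2_m$.

\subsection{Operators and forms}

The operator $\widetilde H$ of \eqref{formal} acts on all sections $f$ with $\sum_yb(x,y)|f(y)|<\infty$ for every $x$. On $\Gamma_c$ it induces the symmetric form
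\begin{align*}
q_{\Phi,V}(f)&:=\sum_x(\widetilde Hf(x),f(x))m(x)\\
&\phantom{:}=\frac12\sum_{x,y}b(x,y)|f(x)-\Phi_{y,x}f(y)|^2+\sum_x(V(x)f(x),f(x))m(x).
\end{align*}
We write $\inf q_{\Phi,V}$ for its infimum over unit vectors, and ``semibounded'' means bounded from below. For $v:X\to\R$, the form $q_{0,v}$ is the one on the trivial line bundle with the trivial connection.

For finite $U\subset X$, let $P_U$ be multiplication by $1_U$. Then $H_U:=P_U\widetilde HP_U$ is a bounded self-adjoint operator on $\HH$. An \emph{exhaustion} is an increasing sequence of finite sets with union $X$.

\subsection{Probabilistic preliminaries and the Feynman--Kac formula}

Let $(\X,\mathbb P^x)$ be the minimal Markov chain that jumps from $x$ to $y$ at rate $b(x,y)/m(x)$. Let $\tau$ be its explosion time and $N(t)$ its number of jumps up to time $t$. Events concerning $\X_t$ are understood as subsets of $\{t<\tau\}$. We put $p(t,x,y):=\mathbb P^x(\X_t=y)/m(y)$.

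If $t<\tau$ and $\X|_{[0,t]}$ visits $x_0,\dots,x_n$ with holding times $s_0,\dots,s_n$, where $\sum s_j=t$, we define
\begin{equation}\label{Z}
Z_t:=\e^{-s_0V(x_0)}\Phi_{x_1,x_0}\e^{-s_1V(x_1)}\cdots\Phi_{x_n,x_{n-1}}\e^{-s_nV(x_n)}:\ F_{x_n}\longrightarrow F_{x_0}.
\end{equation}
On $\{t\ge\tau\}$, every expression containing $Z_t$ is zero. Solving the defining equation of the path ordered exponential between jumps shows that $Z_t$ is the process $1_{\{t<\tau\}}\mathscr V^\Phi_t/\!/_t^{\Phi,-1}$ of \cite{GMT}. For a section $f$ let
\[
M_tf(x):=\E^x\big[|Z_tf(\X_t)|\big]\in[0,\infty],\qquad K_tf(x):=\E^x\big[Z_tf(\X_t)\big],
\]
the latter being defined when $M_tf(x)<\infty$. Finally, we introduce the \emph{absolute kernel} and the \emph{threshold time},
\[
k_t(x,y):=\frac1{m(y)}\E^x\big[1_{\{\X_t=y\}}|Z_t|_2\big],\qquad T:=\sup\{t\ge0: k_t(o,o)<\infty\}.
\]
For $u:X\to[0,\infty)$ we write $k_tu(x):=\sum_yk_t(x,y)u(y)m(y)$. Thus $M_tf\le k_t|f|$.

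\begin{Theorem}\label{main}
Assume $T>0$. Then there is a unique self-adjoint operator $H$ in $\HH$ with the following two properties.
\begin{enumerate}
\item[\rm(i)] If $0<t<T/2$, then $M_tf(x)<\infty$ for all $f\in\HH$ and $x\in X$,
\[
\Dom(\e^{-tH})=\{f\in\HH:K_tf\in\HH\},
\]
and $\Gamma_c$ is a core for $\e^{-tH}$.
\item[\rm(ii)] For every $t>0$, every $f\in\Dom(\e^{-tH})$ and every $x$ with $M_tf(x)<\infty$,
\begin{equation}\label{FK}
\e^{-tH}f(x)=\E^x\big[Z_tf(\X_t)\big].
\end{equation}
\end{enumerate}
Moreover, the following hold.
\begin{enumerate}
\item[\rm(iii)] $H$ is a restriction of $\widetilde H$, and $H_{U_n}\to H$ in the strong resolvent sense for every exhaustion $(U_n)$.
\item[\rm(iv)] $H$ is semibounded if and only if $q_{\Phi,V}$ is. In this case $q_{\Phi,V}$ is closable and $H$ is the operator of its closure.
\end{enumerate}
\end{Theorem}

Neither the hypothesis nor the time $T/2$ can be improved. We call a subbundle $E\subset F$ \emph{invariant} if $V(x)E_x\subset E_x$ and $\Phi_{x,y}E_x=E_y$ for all $x\sim y$. In that case $E^\perp$ is invariant too, and the problem splits.

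\begin{Theorem}\label{nec}
{\rm(i)} $T$ does not depend on $o$. Given $t>0$ and $x\in X$, one has $M_tf(x)<\infty$ for all $f\in\HH$ if and only if $k_{2t}(x,x)<\infty$. This fails for every $x$ if $t>T/2$.

{\rm(ii)} Suppose that $M_tf(x)<\infty$ for one $t>0$, one $x$ and one section $f\neq0$. Then $f$ takes its values in an invariant subbundle whose threshold time is positive. In particular, $T>0$ if $F$ has no invariant subbundle other than $0$ and $F$.
\end{Theorem}

So every absolutely convergent instance of the path integral is covered by Theorem \ref{main}, applied on an invariant subbundle. We now turn to bounded semigroups.

\begin{Definition}\label{lyap}
Let $\lambda\in\R$. A \emph{$\lambda$-Lyapunov norm} is a family of norms $\rho_x$ on $F_x$ such that, for all $x\in X$ and $\xi\in F_x$,
\begin{equation}\label{L}
\frac1{m(x)}\sum_yb(x,y)\rho_y(\Phi_{x,y}\xi)+\frac{\mathrm d}{\mathrm ds}\Big|_{s=0+}\rho_x(\e^{-sV(x)}\xi)\le(\deg(x)-\lambda)\rho_x(\xi).
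\end{equation}
\end{Definition}

The one-sided derivative exists because norms are convex and Lipschitz. No uniformity in $x$ is required. For the special norms $\rho_x=u(x)|\cdot|$, condition \eqref{L} says that $u$ is a positive $\lambda$-supersolution of the scalar operator with potential $w$. Let
\[
\Lambda:=-\limsup_{t\to\infty}\frac1t\log k_t(o,o)\in[-\infty,\infty),\qquad \|k_t\|:=\sup_{u\ge0,\ \|u\|\le1}\|k_tu\|.
\]

\begin{Theorem}\label{bdd}
For every potential $V$ the following hold.
\begin{enumerate}
\item[\rm(i)] $\e^{-\Lambda t}\le\|k_t\|\le\nu\,\e^{-\Lambda t}$ for all $t>0$.
\item[\rm(ii)] $\Lambda=\sup\{\lambda:\text{a $\lambda$-Lyapunov norm exists}\}$, where $\sup\emptyset=-\infty$.
\item[\rm(iii)] Given $t>0$, one has $M_tf\in\ell^2_m$ for all $f\in\HH$ if and only if $\Lambda>-\infty$. In this case $T=\infty$, the form $q_{\Phi,V}$ is closable with $\inf q_{\Phi,V}\ge\Lambda$, and \eqref{FK} holds for all $t>0$, $f\in\HH$, $x\in X$.
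\end{enumerate}
\end{Theorem}

\subsection{Applications}

We shall use the Feynman--Kac formula on finite sets, which is \eqref{local} below. By monotone convergence it gives, for every $v:X\to\R$,
\begin{equation}\label{scalar}
\E^o\Big[1_{\{\X_t=o\}}\e^{-\int_0^tv(\X_s)\dd s}\Big]\le\e^{-t\inf q_{0,v}}.
\end{equation}

\subsubsection{Criteria in terms of quadratic forms}

We equip $\operatorname{End}(F)$ with the Hilbert--Schmidt product, the connection $\Phi'_{x,y}B:=\Phi_{x,y}B\Phi_{y,x}$ and the potential $V'(x)B:=V(x)B+BV(x)$.

\begin{Proposition}\label{forms}
{\rm(i)} $\Lambda\ge\inf q_{0,w}$, with equality if $\nu=1$.

{\rm(ii)} $2\Lambda\ge\inf q_{0,v}+\inf q_{\Phi',V'-v}$ for every $v:X\to\R$.
\end{Proposition}

\begin{proof}
(i) By \eqref{Z},
\begin{equation}\label{dom}
|Z_t|_2\le\sqrt\nu\,\e^{-\int_0^tw(\X_s)\dd s},
\end{equation}
so \eqref{scalar} gives the inequality. If $\nu=1$, then $k_t$ does not depend on $\Phi$, and Theorem \ref{bdd} (iii) for the trivial connection gives the converse.

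(ii) Let $I:=\int_0^tv(\X_s)\dd s$. The process \eqref{Z} belonging to $(\Phi',V'-v)$ is $B\mapsto\e^IZ_tBZ_t^*$. Apply \eqref{local} to the section that is the identity at $o$ and zero elsewhere, take the trace at $o$, and let $U\uparrow X$. This yields
\[
\E^o\big[1_{\{\X_t=o\}}\e^I|Z_t|_2^2\big]\le\nu\,\e^{-t\inf q_{\Phi',V'-v}}.
\]
Now write $|Z_t|_2=\e^{-I/2}\cdot\e^{I/2}|Z_t|_2$ and use the Cauchy--Schwarz inequality and \eqref{scalar}.
\end{proof}

\begin{Remark}\label{old}
Under the assumption of \cite{GMT}, $q_{0,w}$ is semibounded because $w\ge-|V^-|$. Hence Theorem \ref{bdd} (iii) contains the formula of \cite{GMT}, and likewise that of \cite{GKS}.

To see that the operator is the same as in \cite{GMT}, let $Q_{\Phi,0}$ be the closure of $q_{\Phi,0}$ and let $Q_{V^+}$ be the maximal form of $V^+$. We need $\Gamma_c$ to be dense in $\Dom(Q_{\Phi,0})\cap\Dom(Q_{V^+})$. Given $f$ in this space, choose $f_n\in\Gamma_c$ converging to $f$ in the form norm of $Q_{\Phi,0}$. Put $g_n:=\min(|f_n|,|f|)f/|f|$, with $g_n:=0$ where $f=0$. Then $g_n\in\Gamma_c$, $g_n\to f$ in $\HH$, and $Q_{V^+}(g_n)\le Q_{V^+}(f)$. The identity $|\alpha e-\beta e'|^2=(\alpha-\beta)^2+\alpha\beta|e-e'|^2$ for unit vectors $e,e'$ and real $\alpha,\beta$ gives $Q_{\Phi,0}(g_n)\le Q_{\Phi,0}(f_n)+Q_{\Phi,0}(f)$. So $g_n\to f$ weakly in the form domain, which suffices.
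\end{Remark}

Part (ii) of Proposition \ref{forms} detects cancellations. The next result concerns a discrete matrix version of the divergence-form potentials of \cite{MV}.

\begin{Corollary}\label{div}
For $x\sim y$ let $A(x,y)\in\operatorname{End}(F_x)$ be self-adjoint, with $A(y,x)=-\Phi_{x,y}A(x,y)\Phi_{y,x}$. Suppose that
\begin{gather*}
\kappa:=\sup_x\frac1{m(x)}\sum_yb(x,y)|A(x,y)|^2<\infty,\\
V(x)\ge\dv A(x):=\frac1{m(x)}\sum_yb(x,y)A(x,y)\quad\text{for all }x.
\end{gather*}
Then $\Lambda\ge-\kappa$, so that \eqref{FK} holds for all $t>0$, $f\in\HH$, $x\in X$.
\end{Corollary}

\begin{proof}
Let $f\in\Gamma_c$ and write $f_\pm(x,y):=f(x)\pm\Phi_{y,x}f(y)$. By antisymmetry,
\begin{align*}
\langle(\dv A)f,f\rangle&=\frac12\sum_{x,y}b\operatorname{Re}(Af_-,f_+)\\
&\ge-\frac12\sum_{x,y}b\Big(|f_-|^2+\frac14|A|^2|f_+|^2\Big)\ge-q_{\Phi,0}(f)-\frac\kappa2\|f\|^2 .
\end{align*}
Thus $\inf q_{\Phi,V}\ge-\kappa/2$. On $\operatorname{End}(F)$, the maps $A'B:=AB+BA$ satisfy the same assumptions for $(\Phi',V')$, with a constant at most $4\kappa$. Hence $\inf q_{\Phi',V'}\ge-2\kappa$. Apply Proposition \ref{forms} (ii) with $v=0$.
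\end{proof}

\begin{Example}\label{pauli}
Let $X=\{1,2,\dots\}$ be the half-line with $m=1$ and $b(n,n+1)=n^2$. Let $F_n=\mathbb C^2$ with the trivial connection. Let $\sigma_n$ be $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for odd $n$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ for even $n$, and put
\[
V(n):=n\sigma_n-(n-1)\sigma_{n-1}.
\]
There is no nontrivial invariant subbundle. Since $V=\dv A$ with $A(n,n+1)=\sigma_n/n$, we have $\Lambda\ge-2$.

On the other hand, $V(n)$ is traceless with $V(n)^2=n^2+(n-1)^2$, so $w(n)\le-n$. The function $u(j):=\max(n-|j-2n|,0)$ satisfies $q_{0,0}(u)\le18n^3$ and $\|u\|^2\ge2n^3/3$. Hence $q_{0,w}(u)\le(27-n)\|u\|^2$. Therefore no scalar minorant of $V$ has a semibounded form.
\end{Example}

\subsubsection{Operators that need not be semibounded}

A pseudometric $d$ on $X$ is \emph{intrinsic with jump size at most one} if $\sum_yb(x,y)d(x,y)^2\le m(x)$ for all $x$, and $d(x,y)\le1$ whenever $x\sim y$.

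\begin{Proposition}\label{growth}
{\rm(i)} Let $d$ be such a pseudometric and $r:=d(o,\cdot)$. If $V\ge-C-c\,r\log(2+r)$ with constants $C,c>0$, then $T\ge2/c$.

{\rm(ii)} Let $V$ be random, with expectation $\mathbf E$. If $\sup_x\mathbf E[\e^{-tw(x)}]<\infty$, then $T\ge t$ almost surely. In particular, $T=\infty$ almost surely if the $V(x)$ are identically distributed Gaussian matrices, however correlated.
\end{Proposition}

\begin{proof}
By \eqref{dom} and Jensen's inequality,
\begin{equation}\label{jensen}
k_t(o,o)\le\frac{\sqrt\nu}t\int_0^t\sum_yp(s,o,y)p(t-s,o,y)\e^{-tw(y)}m(y)\dd s .
\end{equation}
Taking $\mathbf E$ gives (ii). For (i), apply Proposition \ref{davies} with $a=\log n$ to get
\[
\sum_{y:\,r(y)\ge n}p(s,o,y)^2m(y)\le n^{-2n}\e^{tn}/m(o)\qquad(s\le t,\ n\ge1).
\]
We also have $\sum_yp(s,o,y)^2m(y)\le1/m(o)$. On the shell $\{n\le r<n+1\}$ one has $-tw\le tc\,n\log n+O(n)$. Summing over shells shows that $\sum_yp(s,o,y)^2\e^{-tw(y)}m(y)$ is bounded for $s\le t$ if $tc<2$. The Cauchy--Schwarz inequality in \eqref{jensen} completes the proof.
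\end{proof}

\subsubsection{Examples of sharpness}

\begin{Example}\label{ray}
Let $X=\N_0$ be the half-line with $m=2$ and $b(n,n+1)=1$, and consider a scalar potential $v\le0$. Let $0<\delta<t/2$. Keep only the paths that go straight from $0$ to $n$ within time $\delta$ and come straight back within the last $\delta$ units of time. Formula \eqref{density} below gives
\begin{equation}\label{lower}
k_t(0,0)\ge2^{-2n-1}\e^{-t}(\delta^n/n!)^2\,\e^{-(t-2\delta)v(n)}\quad\text{for all }n\ge1.
\end{equation}
For $v(n)=-cn\log(2+n)$ it follows that $k_t(0,0)=\infty$ when $t>2/c$. The metric $|x-y|$ is intrinsic, so $T=2/c$, and Proposition \ref{growth} (i) is sharp. Here $H$ is not semibounded.
\end{Example}

\begin{Example}\label{frust}
Take the trivial line bundle over $X=\N_0\times\{1,2,3\}$ with $m=2$. Join $(n,a)$ to $(n+1,a)$ with weight $1$ and $\Phi=1$. For $a\ne a'$, join $(n,a)$ to $(n,a')$ with weight $(n+1)^3$ and $\Phi=-1$. Let $V(n,a):=-n^2$. Since $\sum_{a<a'}|z_a+z_{a'}|^2\ge\sum_a|z_a|^2$, we have
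\[
q_{\Phi,0}(f)\ge\sum_{n,a}(n+1)^3|f(n,a)|^2 .
\]
So $V$ is form bounded relative to $q_{\Phi,0}$ with bound zero, and $q_{\Phi,V}$ is semibounded and closable.

However, the first coordinate of $\X$ is the chain of Example \ref{ray}. By \eqref{lower}, $\sum_ak_t((0,1),(0,a))=\infty$ for all $t>0$, so $T=0$ by Lemma \ref{basic} (ii). By Theorem \ref{nec} (ii), the right-hand side of \eqref{FK} does not exist for any $f\neq0$, any $t>0$ and any $x$.
\end{Example}

\begin{Example}
The closability in Theorem \ref{main} (iv) does not follow from semiboundedness alone. Take the trivial line bundle over $X=\{1,2,\dots\}$. Let $a_x=2^{-x}$, $m(x)=a_x^2$, $b(x,y)=a_xa_y$ for $x\ne y$, $\Phi=-1$ and $V=1-\deg$. Then $q_{\Phi,V}(f)=|\sum_xa_xf(x)|^2\ge0$. The functions $f_n:=1_{\{1,\dots,n\}}/(na)$ satisfy $\|f_n\|\to0$, $q_{\Phi,V}(f_n-f_l)=0$ and $q_{\Phi,V}(f_n)=1$. So the form is not closable.
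\end{Example}

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{Path measures and finite subgraphs}

Let $\mu_t^{x,y}$ be $1/m(y)$ times the law of $\X|_{[0,t]}$ under $\mathbb P^x$, restricted to $\{\X_t=y\}$. We write $Z(\gamma)$ for the product \eqref{Z} along a path $\gamma$, so that $k_t(x,y)=\int|Z|_2\dd\mu_t^{x,y}$. On the paths that visit $x=x_0,\dots,x_n=y$ in this order, $\mu_t^{x,y}$ has the density
\begin{equation}\label{density}
\frac{b(x_0,x_1)\cdots b(x_{n-1},x_n)}{m(x_0)\cdots m(x_n)}\,\e^{-\sum_js_j\deg(x_j)}
\end{equation}
with respect to Lebesgue measure in any $n$ of the holding times $s_0,\dots,s_n$ (a unit mass if $n=0$). Two facts follow from \eqref{Z} and \eqref{density}.
\begin{enumerate}
\item[(R)] Time reversal maps $\mu_t^{x,y}$ to $\mu_t^{y,x}$, and it maps $Z$ to $Z^*$.
\item[(M)] Concatenation maps $\sum_ym(y)\,\mu_s^{x,y}\otimes\mu_t^{y,z}$ to $\mu_{s+t}^{x,z}$, and $Z(\gamma\gamma')=Z(\gamma)Z(\gamma')$.
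\end{enumerate}

Let $U$ be finite and let $\{t<\tau_U\}$ be the event that $t<\tau$ and $\X_s\in U$ for all $s\le t$. On the range of $P_U$ we have $H_U=D-B$, where $Bf(x)=m(x)^{-1}\sum_{y\in U}b(x,y)\Phi_{y,x}f(y)$. The $n$-th term of the Dyson series of $\e^{-t(D-B)}$ is the integral of $\e^{-s_0D}B\e^{-s_1D}\cdots B\e^{-s_nD}$ over the holding times. By \eqref{density}, this is the contribution of the paths in $U$ with $n$ jumps. Since $Z_t$ is bounded on $\{t<\tau_U\}$, we recover the finite-volume formula (cf.\ \cite{GKS,GMT})
\begin{equation}\label{local}
\e^{-tH_U}f(x)=\E^x\big[1_{\{t<\tau_U\}}Z_tf(\X_t)\big]\qquad(f=P_Uf,\ x\in X).
\end{equation}

\subsection{Estimates for the absolute kernel}

\begin{Lemma}\label{basic}
Let $V$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] $k_t(x,y)=k_t(y,x)$ and $k_{s+t}(x,z)\le\sum_yk_s(x,y)k_t(y,z)m(y)$.
\item[\rm(ii)] There are continuous functions $s\mapsto c_s(x,y)>0$ on $(0,\infty)$ such that
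\begin{equation}\label{harn}
M_{s+t}f(x)\ge c_s(x,y)M_tf(y),\qquad k_{s+t}(x,z)\ge c_s(x,y)k_t(y,z).
\end{equation}
For all $x,y$, the number $k_t(x,y)$ is finite if $t<T$ and infinite if $t>T$.
\item[\rm(iii)] For all $u:X\to[0,\infty)$ one has, in $[0,\infty]$,
\begin{equation}\label{double}
\langle k_{2t}u,u\rangle\le\|k_tu\|^2\le\nu\langle k_{2t}u,u\rangle .
\end{equation}
In particular, $k_{2t}(x,x)\le\|k_t(x,\cdot)\|^2\le\nu k_{2t}(x,x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) This follows from (R), (M) and the submultiplicativity of $|\cdot|_2$.

(ii) Fix a chain of neighbors from $x$ to $y$. Let $c_s(x,y)$ be $m(y)$ times the $\mu_s^{x,y}$-integral of $|Z^{-1}|^{-1}$ over the paths along this chain. It is positive and continuous by \eqref{density}. Then \eqref{harn} follows from (M) and $|Z\xi|\ge|Z^{-1}|^{-1}|\xi|$. Using \eqref{harn} twice, together with symmetry, we get
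\begin{equation}\label{harn2}
k_{t+2s}(x',y')\ge c_s(x',x)c_s(y',y)k_t(x,y),
\end{equation}
which implies the last assertion.

(iii) For $y\in X$ put $\sigma_y:=\sum_xu(x)m(x)\mu_t^{y,x}$, a measure on paths that start at $y$. Then $k_tu(y)=\int|Z|_2\dd\sigma_y$. Cut a path of duration $2t$ at time $t$ and reverse its first half. By (M) and (R),
\[
\langle k_{2t}u,u\rangle=\sum_ym(y)\iint|Z(\gamma)^*Z(\gamma')|_2\dd\sigma_y(\gamma)\dd\sigma_y(\gamma').
\]
Apply Proposition \ref{matrix} to each $\sigma_y$, after choosing orthonormal bases of the fibres. For the last assertion take $u=1_{\{x\}}/m(x)$.
\end{proof}

\begin{Lemma}\label{short}
If $T>0$ and $f\in\Gamma_c$, then $K_tf(x)=f(x)-t\widetilde Hf(x)+o(t)$ as $t\to0+$, for every $x$.
\end{Lemma}

\begin{proof}
By \eqref{density}, the paths with at most one jump contribute
\[
\e^{-tD(x)}f(x)+\sum_y\frac{b(x,y)}{m(x)}\int_0^t\e^{-sD(x)}\Phi_{y,x}\e^{-(t-s)D(y)}f(y)\dd s .
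\]
The sum is finite, so this equals $f(x)-t\widetilde Hf(x)+o(t)$. It remains to show that $R_t:=\int_{\{N(t)\ge2\}}|Z|_2\dd\mu_t^{x,y}$ is $o(t)$ for fixed $x,y$. Put
\[
a(r):=\sum_{z,z'}\frac{b(x,z)b(z',y)}{m(x)m(y)}k_r(z,z'),\qquad C:=|D(x)|+|D(y)|.
\]
Removing the first and the last holding interval of a path, we obtain from \eqref{density}
\[
\e^{-Ct}\int_0^t(t-r)a(r)\dd r\le R_t\le\e^{Ct}\int_0^t(t-r)a(r)\dd r .
\]
For $t<T$ we have $R_t\le k_t(x,y)<\infty$, so the left inequality shows that $a$ is integrable near $0$. The right inequality then gives $R_t/t\le\e^{Ct}\int_0^ta(r)\dd r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} in the general case}

Assume $T>0$, fix an exhaustion $(U_n)$, and write $H_n:=H_{U_n}$, $P_n:=P_{U_n}$. For $t<T/2$, Lemma \ref{basic} shows that $k_t(x,\cdot)=k_t(\cdot,x)\in\ell^2_m$. Hence $M_tg(x)<\infty$ for all $g\in\HH$ and all $x$, and $k_t|f|\in\ell^2_m$ for all $f\in\Gamma_c$. As $\{t<\tau_{U_n}\}\uparrow\{t<\tau\}$, formula \eqref{local} and dominated convergence (first in the expectation, then in $\ell^2_m$) give
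\begin{equation}\label{conv}
\e^{-tH_n}f\longrightarrow K_tf\quad\text{in }\HH\qquad(f\in\Gamma_c,\ 0\le t<T/2).
\end{equation}
We proceed in five steps.

\medskip
Claim (i): \emph{$H_n$ converges in the strong resolvent sense to a self-adjoint operator $H$. For $f\in\Gamma_c$ and $t<T/2$ one has $f\in\Dom(\e^{-tH})$ and $\e^{-tH}f=K_tf$.}

\smallskip
\emph{Proof.} Let $f\in\Gamma_c$ and $0<t_1<T/2$. On the strip $0<\operatorname{Re}z<t_1$, the holomorphic maps $z\mapsto\e^{-zH_n}f$ are bounded by $\|f\|+\sup_n\|\e^{-t_1H_n}f\|<\infty$. They converge at all real points by \eqref{conv}. By Vitali's theorem for Banach space valued functions \cite[Theorem A.5]{ABHN}, they converge locally uniformly on the strip.

For $s\in\R$ and small $\varepsilon>0$,
\begin{align*}
\|\e^{-\mathrm isH_n}f-\e^{-(\varepsilon+\mathrm is)H_n}f\|^2&=\|f-\e^{-\varepsilon H_n}f\|^2\\
&\xrightarrow[n\to\infty]{}\|f\|^2-2\langle K_\varepsilon f,f\rangle+\langle K_{2\varepsilon}f,f\rangle .
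\end{align*}
By Lemma \ref{short}, the last expression tends to $0$ with $\varepsilon$. Hence $\e^{-\mathrm isH_n}f$ is a Cauchy sequence, locally uniformly in $s$. By density this is true for all $f\in\HH$. The limit is a strongly continuous unitary group, and so equals $\e^{-\mathrm isH}$ for a self-adjoint $H$. Strong convergence of the unitary groups is equivalent to strong resolvent convergence, and it implies $\varphi(H_n)\to\varphi(H)$ strongly for all bounded continuous $\varphi$ \cite[Theorems VIII.20, VIII.21]{RS}.

Now let $f\in\Gamma_c$, $t<T/2$ and $\chi\in C_c(\R)$, and put $\chi_t(\lambda):=\chi(\lambda)\e^{-t\lambda}$. Passing to the limit in $\chi_t(H_n)f=\chi(H_n)\e^{-tH_n}f$ gives $\chi_t(H)f=\chi(H)K_tf$. Letting $0\le\chi\uparrow1$ proves the claim.

\medskip
Claim (ii): \emph{Part {\rm(i)} of the theorem holds, and $\e^{-tH}=K_t$ on $\Dom(\e^{-tH})$ for $t<T/2$.}

\smallskip
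\emph{Proof.} Let $S$ be the restriction of $\e^{-tH}$ to $\Gamma_c$. By (R) and Fubini's theorem,
\[
\langle Sf,g\rangle=\sum_x(f(x),K_tg(x))m(x)\qquad(f\in\Gamma_c,\ g\in\HH).
\]
Thus $S^*$ is the operator $K_t$ with domain $\{g\in\HH:K_tg\in\HH\}$. It suffices to prove that $S$ is essentially self-adjoint, since then $S^*=\e^{-tH}$. As $S\ge0$, we only need to show that $1+S$ has dense range.

Let $g$ be orthogonal to this range, let $f\in\Gamma_c$, and let $0\le s<T/2-t$. The sections $f_n:=P_nK_sf\in\Gamma_c$ converge to $\e^{-sH}f$. By (M),
\[
Sf_n(x)=\E^x\big[1_{\{\X_t\in U_n\}}Z_{t+s}f(\X_{t+s})\big].
\]
This is dominated by $k_{t+s}|f|\in\ell^2_m$, so $Sf_n\to K_{t+s}f=\e^{-(t+s)H}f$ in $\HH$. If $\eta$ denotes the complex spectral measure of $H$ for the pair $(f,g)$, we conclude that
\[
\int\e^{-s\lambda}(1+\e^{-t\lambda})\dd\eta(\lambda)=0\qquad(0\le s<T/2-t).
\]
By Claim (i) this integral converges absolutely for complex $s$ with $0\le\operatorname{Re}s<T/2-t$. It is continuous on that strip and holomorphic in its interior, so it also vanishes on the imaginary axis. Hence the finite measure $(1+\e^{-t\lambda})\eta$ has zero Fourier transform, and $\eta=0$. Thus $\langle f,g\rangle=0$ for all $f\in\Gamma_c$, and $g=0$.

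\medskip
Claim (iii): \emph{Part {\rm(ii)} of the theorem holds.}

\smallskip
\emph{Proof.} Let $f\in\Dom(\e^{-tH})$ with $M_tf(x)<\infty$. Write $t=ls$ with $l\in\N$ and $s<T/2$. By \eqref{harn}, $M_{js}f(y)<\infty$ for all $y$ and all $j<l$. For $1\le j\le l$, the spectral theorem gives $\e^{-(j-1)sH}f\in\Dom(\e^{-sH})$. So (M), induction on $j$ and Claim (ii) yield
\[
K_{js}f(y)=K_s(K_{(j-1)s}f)(y)=K_s(\e^{-(j-1)sH}f)(y)=\e^{-jsH}f(y).
\]
This holds for all $y$ if $j<l$, and for $y=x$ if $j=l$, which proves the claim.

Parts (i) and (ii) of the theorem determine $\e^{-tH}$ for small $t$, and hence $H$. In particular, $H$ is unique and does not depend on the exhaustion.

\medskip
Claim (iv): \emph{$H$ is a restriction of $\widetilde H$.}

\smallskip
\emph{Proof.} Let $g\in\Dom(H)$ and $0<\varepsilon<T/2$. Put $\psi(\lambda):=\lambda/(1-\e^{-\varepsilon\lambda})$, extended continuously to $0$. Both $\psi(\lambda)$ and $\e^{-\varepsilon\lambda}\psi(\lambda)=\psi(-\lambda)$ are $O(1+|\lambda|)$. Therefore $u:=\psi(H)g$ belongs to $\Dom(\e^{-\varepsilon H})$. With $u_r:=\e^{-rH}u=K_ru$ we have
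\[
g=\int_0^\varepsilon u_r\dd r,\qquad Hg=u-u_\varepsilon .
\]
Decomposing paths at their first jump gives
\[
\int_0^\varepsilon\sum_y\frac{b(x,y)}{m(x)}M_su(y)\dd s\le\e^{\varepsilon|D(x)|}M_\varepsilon u(x)<\infty .
\]
In particular, $g$ is in the domain of $\widetilde H$. The same decomposition gives, for $r\le\varepsilon$,
\[
u_r(x)=\e^{-rD(x)}u(x)+\int_0^r\e^{-(r-s)D(x)}\sum_y\frac{b(x,y)}{m(x)}\Phi_{y,x}u_s(y)\dd s .
\]
So $r\mapsto u_r(x)$ is absolutely continuous, with derivative $-\widetilde Hu_r(x)$ almost everywhere. Integrating and using Fubini's theorem, we find $u(x)-u_\varepsilon(x)=\widetilde Hg(x)$, as required.

\medskip
Claim (v): \emph{Part {\rm(iv)} of the theorem holds.}

\smallskip
\emph{Proof.} If $q_{\Phi,V}\ge-C$ with $C\ge0$, then $H_n\ge-C$ for all $n$, and so $H\ge-C$. Conversely, suppose that $H$ is semibounded. By Lemma \ref{short},
\[
\lim_{t\to0+}t^{-1}\langle f-\e^{-tH}f,f\rangle=q_{\Phi,V}(f)\qquad(f\in\Gamma_c).
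\]
By the spectral theorem, the closed form of $H$ extends $q_{\Phi,V}$. Hence $q_{\Phi,V}$ is semibounded and closable.

Let $Q$ be its closure and $H'$ the operator of $Q$. Take $\lambda>0$ large and $f\in\HH$. With respect to the scalar product $Q+\lambda$ on $\Dom(Q)$, the vector $P_n(H_n+\lambda)^{-1}f$ is the orthogonal projection of $(H'+\lambda)^{-1}f$ onto the range of $P_n$. These ranges increase to the dense subspace $\Gamma_c$, so the projections converge to $(H'+\lambda)^{-1}f$. By Claim (i) they also converge to $(H+\lambda)^{-1}f$. Thus $H=H'$, and Theorem \ref{main} is proved. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{nec} and \ref{bdd}}\label{proof2}

Choose sections $e_1,\dots,e_\nu$ that form an orthonormal basis in each fibre. Then
\begin{equation}\label{frame}
k_tu\le\sum_{j=1}^\nu M_t(ue_j)\qquad\text{for all }u\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{nec}}

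(i) By \eqref{frame} and $M_tf\le k_t|f|$, the number $M_tf(x)$ is finite for all $f\in\HH$ exactly when $k_tu(x)$ is finite for all $0\le u\in\ell^2_m$. By the uniform boundedness principle, this means $k_t(x,\cdot)\in\ell^2_m$. All assertions now follow from Lemma \ref{basic} (ii) and (iii).

(ii) For $\xi\in F_y$, let $[\xi]$ be the section that equals $\xi$ at $y$ and vanishes elsewhere. Let $E_y$ be the set of $\xi\in F_y$ such that $M_t[\xi](x)<\infty$ for some $t>0$ and some $x$. By \eqref{harn}, the same then holds for all smaller $t$ and all $x$. So $E_y$ is a linear subspace, and it contains $f(y)$.

Let $\xi\in E_y$ with $M_t[\xi](x)<\infty$, let $0<s<t$, and let $z\in X$. By (M),
\[
M_t[\xi](x)\ge m(y)\int M_{t-s}[Z(\gamma)\xi](x)\dd\mu_s^{z,y}(\gamma).
\]
Therefore $Z(\gamma)\xi\in E_z$ for $\mu_s^{z,y}$-almost every $\gamma$. For $z=y$, the constant path has positive mass, so $\e^{-sV(y)}\xi\in E_y$. Differentiating at $s=0$ gives $V(y)\xi\in E_y$. For $z\sim y$, the paths with one jump have positive mass, so
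\[
\e^{-s_0V(z)}\Phi_{y,z}\e^{-s_1V(y)}\xi\in E_z\quad\text{for some }s_0,s_1\ge0\text{ with }s_0+s_1=s .
\]
Letting $s\to0$ gives $\Phi_{y,z}\xi\in E_z$. By symmetry and connectedness, $E$ is an invariant subbundle. If $(\xi_j)$ is an orthonormal basis of $E_o$, then the absolute kernel of $E$ at $(o,o)$ is at most $\sum_jM_t[\xi_j](o)/m(o)$. This is finite for small $t>0$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{bdd}}

(i) Suppose $\|k_t\|<\infty$. Lemma \ref{basic} (i) gives $k_{nt}(o,o)\le\|k_t\|^n/m(o)$. Given $r>0$, choose $n$ with $t\le nt-r<2t$. By \eqref{harn}, $k_r(o,o)\le Ck_{nt}(o,o)$ with $C$ independent of $r$. Hence $\e^{-\Lambda t}\le\|k_t\|$.

For the upper bound we may assume $\Lambda>-\infty$. Let $u\ge0$ be finitely supported with $\|u\|=1$, and put $\varphi(r):=\langle k_ru,u\rangle/\nu$. By the Cauchy--Schwarz inequality and \eqref{double},
\[
\varphi(r)^2\le\|k_ru\|^2/\nu^2\le\varphi(2r).
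\]
By \eqref{harn2}, $\varphi(r)\le C_uk_{r+2}(o,o)$ for all $r$. Consequently
\[
\varphi(r)\le\limsup_{n\to\infty}\varphi(2^nr)^{2^{-n}}\le\e^{-\Lambda r}.
\]
Thus $\|k_tu\|^2\le\nu^2\varphi(2t)\le\nu^2\e^{-2\Lambda t}$. Monotone convergence extends this bound to all $u\ge0$ with $\|u\|\le1$.

(ii) For any family of norms $\rho$ and $\xi\in F_x$, put $\xi_s:=\e^{-sV(x)}\xi$ and
\[
\Psi_n(t,\xi):=\e^{\lambda t}\,\E^x\big[1_{\{N(t)\le n\}}\rho_{\X_t}(Z_t^*\xi)\big].
\]
Then $\Psi_0(t,\xi)=\e^{(\lambda-\deg(x))t}\rho_x(\xi_t)$ is locally Lipschitz in $t$. Decomposing at the first jump gives
\begin{equation}\label{rec}
\Psi_{n+1}(t,\xi)=\Psi_0(t,\xi)+\int_0^t\e^{(\lambda-\deg(x))s}\sum_y\frac{b(x,y)}{m(x)}\Psi_n(t-s,\Phi_{x,y}\xi_s)\dd s .
\end{equation}

Suppose first that $\rho$ is a $\lambda$-Lyapunov norm. Applying \eqref{L} at $\xi_s$ and integrating, we get
\[
\Psi_0(t,\xi)+\int_0^t\e^{(\lambda-\deg(x))s}\sum_y\frac{b(x,y)}{m(x)}\rho_y(\Phi_{x,y}\xi_s)\dd s\le\rho_x(\xi).
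\]
By \eqref{rec} and induction, $\Psi_n(t,\xi)\le\rho_x(\xi)$ for all $n$. Letting $n\to\infty$,
\begin{equation}\label{super}
\e^{\lambda t}\,\E^x\big[\rho_{\X_t}(Z_t^*\xi)\big]\le\rho_x(\xi).
\end{equation}
Take $x=o$ and keep only the event $\{\X_t=o\}$. All norms on $F_o$ are equivalent, so $k_t(o,o)\le C\e^{-\lambda t}$. Hence $\Lambda\ge\lambda$.

Conversely, let $\lambda<\Lambda$ and define
\[
\rho_x(\xi):=\int_0^\infty\e^{\lambda r}\,\E^x\big[1_{\{\X_r=o\}}|Z_r^*\xi|\big]\dd r .
\]
This is finite by (i). It is a norm, because $Z_r$ is invertible on $\{r<\tau\}$ and $\mathbb P^x(\X_r=o)>0$ for $r>0$. By (M), the left-hand side of \eqref{super} is the same integral taken over $r\ge t$. So \eqref{super} holds, and in particular $\Psi_1(t,\xi)\le\rho_x(\xi)=\Psi_0(0,\xi)$. Insert this into \eqref{rec} with $n=0$, divide by $t$ and let $t\to0+$. Fatou's lemma, applied to the sum over $y$, gives \eqref{L}.

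(iii) If $\Lambda>-\infty$, then $M_tf\le k_t|f|\in\ell^2_m$ by (i). Conversely, suppose that $M_tf\in\ell^2_m$ for all $f\in\HH$. By \eqref{frame}, $k_tu\in\ell^2_m$ for all $0\le u\in\ell^2_m$. If there were unit vectors $u_n\ge0$ with $\|k_tu_n\|\ge4^n$, then $u=\sum_n2^{-n}u_n$ would violate this. So $\|k_t\|<\infty$, and $\Lambda>-\infty$ by (i).

In this case $T=\infty$. By Theorem \ref{main} and (i), $\e^{-tH}=K_t$ on all of $\HH$, and $\|\e^{-tH}\|\le\nu\e^{-\Lambda t}$ for all $t>0$. Hence $H\ge\Lambda$, and Theorem \ref{main} (iv) gives the remaining assertions. \hfill$\blacksquare$

\appendix
\section{Appendix}

The first inequality is the source of the factor $\nu$ in \eqref{double}. It is one reason why we work with bundles of finite rank.

\begin{Proposition}\label{matrix}
Let $\sigma$ be a $\sigma$-finite measure and $\gamma\mapsto A_\gamma$ a measurable family of nonzero $\nu\times\nu$ matrices. Then
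\[
\frac1\nu\Big(\int|A_\gamma|_2\dd\sigma\Big)^2\le\iint|A_\gamma^*A_{\gamma'}|_2\dd\sigma(\gamma)\dd\sigma(\gamma')\le\Big(\int|A_\gamma|_2\dd\sigma\Big)^2 .
\]
\end{Proposition}

\begin{proof}
The upper bound is submultiplicativity. For the lower bound, monotone convergence allows us to assume $\int|A_\gamma|_2\dd\sigma<\infty$. The matrices $G_\gamma:=A_\gamma A_\gamma^*/|A_\gamma|_2$ are nonnegative with $\tr G_\gamma=|A_\gamma|_2$, and
\[
|A_\gamma^*A_{\gamma'}|_2\ge\frac{|A_\gamma^*A_{\gamma'}|_2^2}{|A_\gamma|_2|A_{\gamma'}|_2}=\tr(G_\gamma G_{\gamma'}).
\]
With $G:=\int G_\gamma\dd\sigma$, the double integral is therefore at least $\tr G^2\ge(\tr G)^2/\nu$.
\end{proof}

The second inequality is a known estimate of Davies type; see \cite{Da} and, for intrinsic metrics, \cite[Section 2.3]{BK}. We include the short proof.

\begin{Proposition}\label{davies}
Let $d$ be intrinsic with jump size at most one. Then for all $a,s\ge0$,
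\[
\sum_yp(s,o,y)^2\e^{2a\,d(o,y)}m(y)\le\exp(s\e^a)/m(o).
\]
\end{Proposition}

\begin{proof}
Let $U\ni o$ be finite, and consider the trivial line bundle with $V=0$. Put $u_s:=\e^{-sH_U}(1_{\{o\}}/m(o))\ge0$ and $\omega:=\e^{a\,d(o,\cdot)}$. For $x\sim y$,
\[
(\omega(x)-\omega(y))^2\le2(\cosh a-1)\,d(x,y)^2\omega(x)\omega(y)\le\e^ad(x,y)^2\omega(x)\omega(y).
\]
Since $d$ is intrinsic, it follows that
\[
\frac{\mathrm d}{\mathrm ds}\|\omega u_s\|^2=-2q_{0,0}(\omega u_s)+\sum_{x,y}b(x,y)u_s(x)u_s(y)(\omega(x)-\omega(y))^2\le\e^a\|\omega u_s\|^2 .
\]
Integrate this inequality and let $U\uparrow X$. By \eqref{local}, $u_s$ increases to $p(s,o,\cdot)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABHN} W.~Arendt, C.~Batty, M.~Hieber, F.~Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.
\bibitem{BK} P.~Bartmann, M.~Keller, The heat equation and independence of the spectrum of the Hodge Laplacian on $\ell^p$, arXiv:2602.18597.
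\bibitem{BLM} K.~Broderix, H.~Leschke, P.~M\"uller, Continuous integral kernels for unbounded Schr\"odinger semigroups and their spectral projections, \emph{J. Funct. Anal.} 212 (2004), 287--323.
\bibitem{Da} E.~B.~Davies, Large deviations for heat kernels on graphs, \emph{J. London Math. Soc.} 47 (1993), 65--72.
\bibitem{Fr} J.~Fr\"ohlich, Unbounded, symmetric semigroups on a separable Hilbert space are essentially selfadjoint, \emph{Adv. Appl. Math.} 1 (1980), 237--256.
\bibitem{GM} J.~G\"artner, S.~A.~Molchanov, Parabolic problems for the Anderson model I, \emph{Comm. Math. Phys.} 132 (1990), 613--655.
\bibitem{GKS} B.~G\"uneysu, M.~Keller, M.~Schmidt, A Feynman--Kac--It\^o formula for magnetic Schr\"odinger operators on graphs, \emph{Probab. Theory Related Fields} 165 (2016), 365--399.
\bibitem{GMT} B.~G\"uneysu, O.~Milatovic, F.~Truc, Generalized Schr\"odinger semigroups on infinite graphs, \emph{Potential Anal.} 41 (2014), 517--541; arXiv:1306.6062.
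\bibitem{KPP} M.~Keller, Y.~Pinchover, F.~Pogorzelski, Criticality theory for Schr\"odinger operators on graphs, \emph{J. Spectr. Theory} 10 (2020), 73--114.
\bibitem{KL} A.~Klein, L.~J.~Landau, Construction of a unique self-adjoint generator for a symmetric local semigroup, \emph{J. Funct. Anal.} 44 (1981), 121--137.
\bibitem{MV} V.~G.~Maz'ya, I.~E.~Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, \emph{Acta Math.} 188 (2002), 263--302.
\bibitem{Mo} I.~D.~Morris, An inequality for the matrix pressure function and applications, \emph{Adv. Math.} 302 (2016), 280--308.
\bibitem{Pr} V.~Yu.~Protasov, The generalized joint spectral radius. A geometric approach, \emph{Izv. Math.} 61 (1997), 995--1030.
\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics I}, rev. ed., Academic Press, 1980.
\bibitem{Sch} M.~Schmidt, On the existence and uniqueness of self-adjoint realizations of discrete (magnetic) Schr\"odinger operators, in \emph{Analysis and Geometry on Graphs and Manifolds}, London Math. Soc. Lecture Note Ser. 461 (2020), 250--327.
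\bibitem{Si} B.~Simon, A Feynman--Kac formula for unbounded semigroups, \emph{CMS Conf. Proc.} 28 (2000), 317--321.
\end{thebibliography}

\end{document}
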